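\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\elle}{\mathcal{L}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\de}{\mathrm{d}}

\title[Connection by geodesics via a Lagrange multiplier]{Connection by geodesics\\ with a lightlike Killing vector field:\\ time as a Lagrange multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C50, 53C22, 58E10}
\keywords{Lightlike Killing vector field, global hyperbolicity, geodesic connectedness, Lagrange multiplier, generalized plane wave.}

\begin{document}

\begin{abstract}
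Bartolo, Candela and Flores determined which pairs of points are joined by a geodesic in a globally hyperbolic spacetime having a complete lightlike Killing vector field and a complete Cauchy hypersurface. We give a short direct proof of their theorem. The spatial component of the geodesic solves one constrained minimum problem, and its time component is obtained from the Lagrange multiplier. The metric is not perturbed, and no result on stationary spacetimes is used.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

On a complete Riemannian manifold, a geodesic between two given points is found by minimizing the energy. On a Lorentzian manifold the action is unbounded above and below, and a connecting geodesic may fail to exist even under strong global assumptions (cf.\ the books \cite{bee,o} and the survey \cite{cs}). Existence results therefore rely on additional structure, such as a symmetry. For a timelike symmetry, the variational methods of \cite{gm,gp} led to the following statement (cf.\ \cite[Theorem 1.1]{cfs}).

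\begin{theorem}\label{tcfs}{\bf [Candela--Flores--S\'anchez]}
If a globally hyperbolic spacetime has a complete timelike Killing vector field and a complete smooth spacelike Cauchy hypersurface, then any two of its points are joined by a geodesic.
\end{theorem}

When the Killing vector field is lightlike, as in generalized plane waves, this conclusion can fail (cf.\ Section \ref{s5}). The only obstruction, however, is the conservation law attached to the symmetry (cf.\ \cite[Theorem 1.2]{bcf}).

\begin{theorem}\label{tm}{\bf [Bartolo--Candela--Flores]}
Suppose that the globally hyperbolic spacetime $(\elle,\langle\cdot,\cdot\rangle_L)$ has a complete lightlike Killing vector field $K$ and a complete smooth spacelike Cauchy hypersurface $S$. For $p,q\in\elle$, these conditions are equivalent:
\begin{itemize}
\item[(i)] some geodesic joins $p$ to $q$;
\item[(ii)] some $C^1$ curve $\varphi$ joins $p$ to $q$ with $\langle\dot\varphi,K\rangle_L$ everywhere positive, everywhere negative or identically zero.
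\end{itemize}
\end{theorem}

The two proofs known to us pass through the timelike case. In \cite{bcf} the metric is approximated by stationary ones. A refinement of Theorem \ref{tcfs}, a limit curve argument and Palais--Smale theory give connecting geodesics of the approximating metrics. Their spatial and time components are then estimated uniformly and shown to converge. Recently, Bartolo and Caponio \cite{bc} extended the theorem to causal Killing vector fields. They replace the convergence argument by $C^1$ estimates, but they keep the approximation and rely on the same refinement \cite[Theorem 4.2]{bcf}.

The purpose of this note is to prove Theorem \ref{tm} without any of these steps. In the splitting $\elle=S\times\R$ given by the flow of $K$, the action of a curve $(x,t)$ is \emph{affine} in $t$. In fact, it is the Lagrange function of the problem
\[
\text{minimize}\quad \frac12\int_0^1|\dot x|^2\,\de s+(t_q-t_p)\int_0^1\omega(\dot x)\,\de s
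\quad\text{subject to}\quad \omega(\dot x)\ \text{constant},
\]
where $\omega$ is the one-form induced by $K$ on $S$. Condition (ii) says that the constraint can be met. Two observations then suffice:
\begin{itemize}
\item the constraint is regular at every curve, because the value of the constant is left free (Lemma \ref{onto});
\item the functional is coercive on the constraint, because a single causal diamond is compact (Lemma \ref{coercive}).
\end{itemize}
So there is a minimizer, and its multiplier supplies the time component of a geodesic. The argument uses that $K$ is lightlike everywhere, and we make no claim about the mixed case treated in \cite{bc}.

Several ingredients come from earlier work. The use of the conservation law as a constraint is due to Giannoni and Masiello \cite{gm} and to Giannoni and Piccione \cite{gp}. Lemma \ref{onto} is a lightlike counterpart of \cite[Proposition 3.1]{gp}, and its linear equation is adjoint to the one used to estimate $\dot t$ in \cite[Lemma 6.2]{bcf}. The functional above appears in \cite{bcf,bc} as an upper bound for the approximating minima. The idea of confining spatial curves by lifting them to causal ones is taken from \cite{cfs}, and our lift is a variant of the one that relates Kropina metrics to lightlike curves (cf.\ \cite{cjs,cgms}). What is new, as far as we know, is to solve the constrained problem directly and to recover time from its multiplier.

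Section \ref{s2} lists the standard facts we need. Section \ref{s3} shows that constrained minimizers lift to geodesics, and Section \ref{s4} produces a minimizer and completes the proof. The short Sections \ref{s5} and \ref{s6} discuss the hypotheses and give two applications.

\section{Notation and background tools}\label{s2}

Manifolds and metrics are smooth, spacetimes are connected and time-oriented, and $I=[0,1]$. We follow \cite{o} for causality. If $K$ is Killing, then $\langle\dot\gamma,K\rangle_L$ is constant along every geodesic $\gamma$. We shall also use the following four standard facts.

\smallskip
\noindent{\bf (A)} \emph{Let a spacetime have a spacelike Cauchy hypersurface $S$. Then each inextendible causal curve meets $S$ exactly once, and all the sets $J^+(a)\cap J^-(b)$ are compact} (cf.\ \cite[14.29, 14.39 and 14.42]{o}).

\smallskip
\noindent{\bf (B)} \emph{If $z:I\to\elle$ is absolutely continuous and $\dot z$ is future-directed timelike a.e., then $z(I)\subset J^+(z(0))\cap J^-(z(1))$} (cf.\ \cite{mi}).\footnote{The proof for smooth curves \cite[Lemma 5.33]{o} applies. It is enough to consider an arc $z|_{[a,b]}$ in a convex open set $U$. Take $r\in U$ whose chronological future $U_r$ in $U$ contains $z(a)$, and put $Q=\langle\exp_r^{-1}(\cdot),\exp_r^{-1}(\cdot)\rangle_L$. Then $Q<0$ on $U_r$ and $Q=0$ on $U\cap\partial U_r$, and by the Gauss lemma $\nabla Q$ is future-directed timelike on $U_r$. So the absolutely continuous function $Q\circ z$ decreases while $z$ is in $U_r$, and the arc cannot leave $U_r$. Letting $r\to z(a)$ gives $z(b)\in J^+(z(a))$, since the causal relation of $U$ is closed \cite[Lemma 14.2]{o}.}

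\smallskip
\noindent{\bf (C)} \emph{The $H^1$ curves on $I$ joining two given points of a manifold form a Hilbert manifold, whose tangent vectors are the $H^1$ vector fields along the curve that vanish at $0$ and $1$} (cf.\ \cite[\S 2.3]{k}). \emph{In $\elle$, the action
\[
f(z)=\frac12\int_0^1\langle\dot z,\dot z\rangle_L\,\de s
\]
is smooth on this manifold, and its critical points are smooth geodesics.} For the last assertion, note that in coordinates a critical point satisfies $\frac{\de}{\de s}(g_{ij}\dot z^j)=\frac12\partial_ig_{jk}\dot z^j\dot z^k\in L^1$ weakly. As $(g_{ij})$ is invertible, $\dot z$ is continuous, and smoothness follows by iteration.

\smallskip
\noindent{\bf (D)} (Lagrange multiplier rule.) \emph{Let $X$ be a Hilbert manifold, $H$ a Hilbert space, and let $\J:X\to\R$ and $G:X\to H$ be $C^1$. If $x$ is a local minimizer of $\J$ on $G^{-1}(0)$ and $\de G(x)$ is onto, then $x$ is a critical point of $\J+\langle\lambda,G\rangle_H$ for some $\lambda\in H$} (apply \cite[\S 9.3, Theorem 1]{lu} in a chart).

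\smallskip
From now on $\elle$, $K$ and $S$ are as in Theorem \ref{tm}. Changing the sign of $K$ if necessary, we take it to be future-directed. A timelike vector $\zeta$ is then future-directed exactly when $\langle\zeta,K\rangle_L<0$. We write $|\cdot|$ for the Riemannian norm of $S$, and $\omega$ for the restriction of $\langle K,\cdot\rangle_L$ to $TS$. The following splitting is well known (cf.\ \cite[Theorem 2.3]{cfs} and \cite[Section 2]{bcf}).

\begin{proposition}\label{split}
The form $\omega$ has no zeros. The flow of $K$ identifies $\elle$ with $S\times\R$ in such a way that $K=\partial_t$ and, for $\zeta=(\xi,\tau)\in T_xS\times\R$,
\begin{equation}\label{metric}
\langle\zeta,\zeta\rangle_L=|\xi|^2+2\,\omega(\xi)\,\tau,\qquad \langle\zeta,K\rangle_L=\omega(\xi).
\end{equation}
\end{proposition}

\begin{proof}
A lightlike vector is neither tangent nor normal to a spacelike hypersurface. So $K$ is transverse to $S$ and $\omega$ has no zeros. The orbits of $K$ are causal, and they are inextendible because $K$ is complete and never vanishes. By (A), the flow map $S\times\R\to\elle$ is bijective, and by transversality it is a diffeomorphism. Formulas \eqref{metric} hold at $t=0$ since $\langle K,K\rangle_L=0$, and hence for all $t$ since $K$ is Killing.
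\end{proof}

\section{Lightlike functional framework}\label{s3}

Fix $p=(x_p,t_p)$ and $q=(x_q,t_q)$. Both conditions in Theorem \ref{tm} are symmetric in $p$ and $q$, so we assume that $\Delta=t_q-t_p\ge0$. Let $\Omega$ be the manifold of $H^1$ curves in $S$ from $x_p$ to $x_q$, and let $L^2_0$ be the space of functions in $L^2(I)$ with zero mean. For $x\in\Omega$ put $\|\dot x\|^2=\int_0^1|\dot x|^2\,\de s$ and
\[
C_x=\int_0^1\omega(\dot x)\,\de s,\qquad
G(x)=\omega(\dot x)-C_x\in L^2_0,\qquad
\J(x)=\frac12\|\dot x\|^2+\Delta\, C_x .
\]
The constraint set is
\[
\NN=G^{-1}(0)=\{x\in\Omega:\ \omega(\dot x)\text{ is constant a.e.}\}.
\]
By \eqref{metric}, the action of an $H^1$ curve $(x,t)$ from $p$ to $q$ is
\begin{equation}\label{lagrange}
f(x,t)=\frac12\|\dot x\|^2+\int_0^1\omega(\dot x)\,\dot t\,\de s
=\J(x)+\int_0^1(\dot t-\Delta)\,G(x)\,\de s .
\end{equation}

In local coordinates, $\omega(\dot x)$ and $|\dot x|^2$ are polynomials in $\dot x$ of degrees one and two, with coefficients smooth in $x$. Since $H^1$ embeds in $C^0$, the maps $W:x\in\Omega\mapsto\omega(\dot x)\in L^2(I)$, $G$ and $\J$ are smooth. Differentiating $\omega_i(x)\dot x^i$ gives
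\begin{equation}\label{dW}
\de W(x)[\xi]=\frac{\de}{\de s}\,\omega(\xi)+\de\omega(\xi,\dot x),\qquad \xi\in T_x\Omega .
\end{equation}

\begin{lemma}\label{onto}
For every $x\in\Omega$, the differential $\de G(x):T_x\Omega\to L^2_0$ is onto.
\end{lemma}

\begin{proof}
As $\omega$ has no zeros, there is a smooth vector field $\nu$ on $S$ with $\omega(\nu)=1$. Put $a=\de\omega(\nu,\dot x)\in L^2(I)$ and $A(s)=\int_0^sa$. Given $v\in L^2(I)$, define
\begin{equation}\label{phi}
c=\frac{\int_0^1e^Av}{\int_0^1e^A},\qquad \phi(s)=e^{-A(s)}\int_0^se^A\,(v-c).
\end{equation}
Then $\phi\in H^1(I)$ and $\phi(0)=\phi(1)=0$, so $\xi=\phi\,\nu(x)\in T_x\Omega$. By \eqref{dW},
\begin{equation}\label{ode}
\de W(x)[\xi]=\dot\phi+a\phi=v-c .
\end{equation}
If $v\in L^2_0$, subtracting the mean value gives $\de G(x)[\xi]=v$.
\end{proof}

\begin{proposition}\label{lift}
If $x$ is a local minimizer of $\J$ on $\NN$, then there is a function $t$ such that $(x,t)$ is a geodesic from $p$ to $q$.
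\end{proposition}

\begin{proof}
By Lemma \ref{onto} and (D), there is $\lambda\in L^2_0$ such that $x$ is a critical point of $\J+\int_0^1\lambda\,G\,\de s$ on $\Omega$. Set
\[
t(s)=t_p+\int_0^s(\Delta+\lambda).
\]
Since $\lambda$ has zero mean, $(x,t)$ is an $H^1$ curve from $p$ to $q$. By \eqref{lagrange}, the derivative of $f$ at $(x,t)$ with respect to $x$ vanishes because $\dot t-\Delta=\lambda$, and the derivative with respect to $t$ vanishes because $G(x)=0$. So $(x,t)$ is a geodesic by (C).
\end{proof}

\section{Proof of Theorem \ref{tm}}\label{s4}

It remains to find a minimizer. We use the point $q'=(x_q,t_p+2\Delta)$, whose time lapse from $p$ is twice that of $q$. By (A), the projection $B\subset S$ of $J^+(p)\cap J^-(q')$ is compact (possibly empty). Choose $m\ge0$ with $|\omega|\le m$ on $B$.

\begin{lemma}\label{coercive}
Every $x\in\NN$ satisfies $\J(x)\ge\frac14\|\dot x\|^2-m^2\Delta^2$.
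\end{lemma}

\begin{proof}
If $\|\dot x\|^2+4\Delta\,C_x\ge0$, then $\J(x)\ge\frac14\|\dot x\|^2$. Otherwise $C_x<0$, and we define an absolutely continuous curve $z=(x,t)$ by
\[
t(0)=t_p,\qquad \dot t=2\Delta+\frac{\|\dot x\|^2-|\dot x|^2}{2C_x}.
\]
The fraction has zero mean, so $z$ joins $p$ to $q'$. Since $\omega(\dot x)=C_x$ a.e., \eqref{metric} gives
\[
\langle\dot z,\dot z\rangle_L=\|\dot x\|^2+4\Delta\,C_x<0,\qquad \langle\dot z,K\rangle_L=C_x<0\qquad\text{a.e.}
\]
Thus $\dot z$ is future-directed timelike a.e., and $x(I)\subset B$ by (B). Therefore
\[
\Delta\,|C_x|\le m\Delta\,\|\dot x\|\le\tfrac14\|\dot x\|^2+m^2\Delta^2,
\]
which gives the claim.
\end{proof}

\begin{lemma}\label{min}
If $\NN\ne\emptyset$, then $\J$ attains its infimum on $\NN$.
\end{lemma}

\begin{proof}
Let $(x_k)_k$ be a minimizing sequence. By Lemma \ref{coercive}, $(\|\dot x_k\|)_k$ is bounded, so the curves $x_k$ are equicontinuous and have bounded lengths. As $S$ is complete, they lie in a compact set. By the Ascoli--Arzel\`a theorem, we may assume that they converge uniformly to a curve $x$.

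Divide $I$ into finitely many closed intervals, each mapped by $x$ into a coordinate chart. On each of them, and for large $k$, the coordinates of $x_k$ are bounded in $H^1$. Hence $x\in\Omega$, and $\dot x_k\rightharpoonup\dot x$ weakly in $L^2$ in these charts. The coefficients of $\omega$ and of the metric along $x_k$ converge uniformly, so
\[
\omega(\dot x_k)\rightharpoonup\omega(\dot x)\ \text{ weakly in }L^2(I),\qquad \|\dot x\|\le\liminf_k\|\dot x_k\| .
\]
A weak limit of constant functions is constant. Thus $x\in\NN$, $C_{x_k}\to C_x$, and $\J(x)\le\liminf_k\J(x_k)=\inf_{\NN}\J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm}]
If (i) holds, the geodesic itself satisfies (ii), by the conservation law.

Conversely, let $\varphi:I\to\elle$ be as in (ii), let $y$ be its component in $S$, and put $w=\omega(\dot y)=\langle\dot\varphi,K\rangle_L$. If $w\equiv0$, then $y\in\NN$. Otherwise $w$ has no zeros, and $\sigma(s)=\int_0^sw\big/\int_0^1w$ is an increasing $C^1$ diffeomorphism of $I$. Along $y\circ\sigma^{-1}$ the form $\omega$ takes the constant value $\int_0^1w$, so this curve belongs to $\NN$. In both cases $\NN\neq\emptyset$. Lemma \ref{min} provides a minimizer of $\J$ on $\NN$, and Proposition \ref{lift} lifts it to a geodesic from $p$ to $q$.
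\end{proof}

\section{Accuracy of the hypotheses of Theorem \ref{tm}}\label{s5}

\noindent(a) \emph{Completeness.} The completeness of $K$ enters only in Proposition \ref{split}, and that of $S$ only in Lemma \ref{min}. Neither can be dropped (cf.\ \cite[Section 7]{bcf}).

\medskip
\noindent(b) \emph{The sign condition may be read in the weak sense.} It is enough that $w=\langle\dot\varphi,K\rangle_L$ does not take both signs. Suppose, for instance, that $w\ge0$ and $w\not\equiv0$, and let $y$ be the component of $\varphi$ in $S$. Apply \eqref{phi} along $y$ with $v=w$. Then $c>0$, and $\xi=\phi\,\nu(y)$ is $C^1$ because $a$ and $w$ are continuous. By \eqref{ode} and Taylor's formula, the $C^1$ curves $y_\varepsilon=\exp_y(-\varepsilon\xi)$ from $x_p$ to $x_q$ satisfy
\[
\omega(\dot y_\varepsilon)=(1-\varepsilon)\,w+\varepsilon c+O(\varepsilon^2)\qquad\text{uniformly on }I.
\]
This is positive for small $\varepsilon>0$, so replacing $y$ by $y_\varepsilon$ in $\varphi$ gives a curve as in (ii).

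\medskip
\noindent(c) \emph{Condition {\rm(ii)} can fail.} Here is an example in the spirit of \cite[Section 7(c)]{bcf}. In \eqref{metric}, take the Euclidean plane as $S$ and $\omega=\cos x_1\,\de x_1+\sin x_1\,\de x_2$. Causal vectors satisfy $|\xi|\le2|\tau|$, so $S\times\{0\}$ is a complete Cauchy hypersurface. The function $u=e^{x_2}\sin x_1$ has $\de u=e^{x_2}\omega$, so it is monotone along any curve as in (ii). It is negative on $\{x_1=-\pi/2\}$ and on $\{x_1=3\pi/2\}$, and positive on $\{x_1=\pi/2\}$. Hence no geodesic joins the first of these sets to the second.

\section{Some applications}\label{s6}

\subsection{Homotopy classes.}
The minimization can be carried out in a fixed homotopy class.

\begin{corollary}\label{homotopy}
Under the hypotheses of Theorem \ref{tm}, every curve $\varphi$ as in {\rm(ii)} is homotopic, with fixed endpoints, to a geodesic.
\end{corollary}

\begin{proof}
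The homotopy class of the component $y$ of $\varphi$ is open and closed in $\Omega$ for the uniform topology, and it meets $\NN$ by the proof of Theorem \ref{tm}. The proof of Lemma \ref{min} gives a minimizer of $\J$ on this intersection, which is a local minimizer on $\NN$. Its lift from Proposition \ref{lift} is homotopic to $\varphi$, since $\elle=S\times\R$.
\end{proof}

\subsection{Generalized plane waves.}
These are the spacetimes $\mathcal M\times\R^2$ with metric $\langle\cdot,\cdot\rangle+2\,\de u\,\de v+\mathcal H(x,u)\,\de u^2$, where $(\mathcal M,\langle\cdot,\cdot\rangle)$ is a connected Riemannian manifold and $\mathcal H$ is smooth. The next statement contains the geodesic connectedness result of \cite[Section 8]{bcf}.

\begin{corollary}
In a globally hyperbolic generalized plane wave with a complete smooth spacelike Cauchy hypersurface, every homotopy class of curves between two given points contains a geodesic.
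\end{corollary}

\begin{proof}
The field $K=\partial_v$ is complete, lightlike and Killing, and $\langle\dot\varphi,K\rangle_L=\dot u$ along any curve $\varphi$. Each homotopy class contains a smooth curve whose component $u$ is affine, so Corollary \ref{homotopy} applies.
\end{proof}

\end{document}
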